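\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\mathop{\mathrm{Ric}}\nolimits}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\vol}{\mathop{\mathrm{vol}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\grad}{\mathop{\mathrm{grad}}\nolimits}

\title{Global solvability of the Dirichlet problem for prescribed Ricci curvature between two principal orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M=[0,\sigma]\times\mathcal G/\mathcal H$, where $\mathcal G$ is a compact Lie group. We look for invariant metrics on $M$ with prescribed Ricci curvature $T$ and prescribed boundary metric $R$. We prove an existence theorem that covers every principal orbit $\mathcal G/\mathcal H$, every width $\sigma$, and boundary metrics that may be far apart. For a natural class of tensor fields $T$, and under a condition on $\mathcal G/\mathcal H$ that cannot be weakened, we show that the problem is solvable if and only if $R$ and $\sigma$ satisfy one explicit inequality.
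\\~\\
{\bf Keywords:} Ricci curvature, Dirichlet problem, cohomogeneity one, min-max principle.
\\~\\
{\bf 2020 Mathematics Subject Classification:} 53C21, 53C22, 53C30, 58J32.
\end{abstract}

\section{Introduction}

The prescribed Ricci curvature problem asks for a Riemannian metric $G$ on a manifold $M$ whose Ricci tensor is a given symmetric $(0,2)$-tensor field $T$. Its early history is told in~\cite[Chapter~5]{Be}. If $M$ has a boundary, it is natural to prescribe the induced metric $G_{\partial M}$ as well. This paper is about the resulting Dirichlet problem
\begin{align}\label{DP}
\Ric(G)=T,\qquad G_{\partial M}=R,
\end{align}
when $M$ is the region between two principal orbits of a cohomogeneity one action and the data are invariant.

The only global existence theorem we know for this problem is due to Pulemotov~\cite[Theorem~2.2]{Pu1}. It assumes that the isotropy summands of the principal orbit are pairwise inequivalent, that $T$ is large along the orbits, and that the width $\sigma$ of $M$, measured with $T$, is small. It also requires the two boundary metrics to differ by $O(\sigma^2)$ and the orbital part of $T$ to have derivative $O(\sigma)$.

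Related work goes in other directions. Hamilton~\cite{Ha} and Cao and DeTurck~\cite{CD} treat rotational symmetry. Buttsworth and Krishnan~\cite{BK} prescribe the Ricci curvature, up to scaling, on products of spheres, and Verdiani and Ziller~\cite{VZ} study the initial value problem at a singular orbit. Buttsworth~\cite{Bu} solves the Dirichlet problem for Einstein metrics when the isotropy summands are inequivalent; the Einstein constant is one of the unknowns there.

Theorem~\ref{thm_main} below contains Pulemotov's theorem. It needs neither the assumption on the isotropy representation, nor the smallness of $\sigma$, nor the closeness of the boundary metrics. Theorem~\ref{thm_iff} gives a necessary and sufficient condition. Its simplest case reads as follows. Suppose the isotropy summands are inequivalent, $T=dr\otimes dr+T_0$, and $T_0+\frac12B$ is positive-definite, where $B$ is the Killing form. Let $e^{2\lambda_1},\ldots,e^{2\lambda_m}$ be the eigenvalues of one boundary metric with respect to the other. Then~\eqref{DP} has an invariant solution if and only if
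\begin{align}\label{criterion}
\sum_{i\ne j}\lambda_i\lambda_j<\sigma^2.
\end{align}
Propositions~\ref{prop_nonnec} and~\ref{prop_torus} mark the limits of these results.

We view solutions as spacelike geodesics of a Lorentzian metric on a finite-dimensional space. Reductions of this kind are familiar in general relativity~\cite{BSW,DeW} and for cohomogeneity one Einstein metrics~\cite{DW}. We construct the geodesics by maximising over the volumes of the orbits and then minimising over their shapes. For saddle point methods in Lorentzian geometry, see~\cite{CS}; a different min-max scheme for the Einstein--Hilbert action appears in~\cite{CSt}. The necessity of~\eqref{criterion} comes from a two-point maximum principle.

\section{Main results}\label{sec_results}

Let $\mathcal G$ be a compact Lie group and $\mathcal H$ a closed subgroup such that $\mathcal G/\mathcal H$ is connected and has dimension $m\ge2$. Following~\cite{Pu1}, we take
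\begin{align*}
M=[0,\sigma]\times\mathcal G/\mathcal H,\qquad T=dr\otimes dr+T_r,
\end{align*}
where $(T_r)_{r\in[0,\sigma]}$ is a smooth family of invariant symmetric $(0,2)$-tensor fields on $\mathcal G/\mathcal H$. Every positive-definite invariant $T$ can be brought to this form by means of a $T$-geodesic normal to the orbits. The boundary data $R$ consist of invariant metrics $R^0$ and $R^\sigma$ on $\mathcal G/\mathcal H$. By a \emph{solution} of~\eqref{DP} we always mean a smooth $\mathcal G$-invariant one.

Fix an $\Ad(\mathcal G)$-invariant scalar product $Q$ on the Lie algebra of $\mathcal G$, scaled so that the metric it induces on $\mathcal G/\mathcal H$ has volume~1. Let $\mathfrak p$ be the orthogonal complement of the Lie algebra of $\mathcal H$. We identify invariant tensor fields on $\mathcal G/\mathcal H$ with $\Ad(\mathcal H)$-invariant tensors on $\mathfrak p$. In particular, the invariant vector fields form the space $\mathfrak p_0\subset\mathfrak p$ of fixed vectors. We write $B$ for the restriction of the Killing form to $\mathfrak p$, and $\mathcal L$ for the Lie derivative. The following condition is imposed only where we say so.

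\begin{hypothesis}\label{hyp}
We have $\mathcal L_\xi g=0$ for every $\xi\in\mathfrak p_0$ and every invariant metric $g$.
\end{hypothesis}

It holds for tori and whenever $\mathfrak p_0=\{0\}$. It also holds when the irreducible summands of $\mathfrak p$ are pairwise inequivalent, because $\mathrm{ad}\,\xi$ then preserves each summand and is $Q$-skew-symmetric. It fails when $\mathcal H$ is trivial and $\mathcal G$ is non-abelian.

Set $\mathfrak s=\{0\}$ if Hypothesis~\ref{hyp} holds and $\mathfrak s=\mathfrak p_0$ otherwise. We assume throughout that \emph{each $T_r$ is positive-definite on $\mathfrak s$}. This is automatic under Hypothesis~\ref{hyp}, and it is automatic on any $\mathcal G/\mathcal H$ if $T$ is positive-definite.

Let $\mathcal M$ be the manifold of invariant metrics of volume~1, and put
\begin{align*}
\mathcal X=[0,\sigma]\times\mathcal M,\qquad\kappa=\frac{m-1}m.
\end{align*}
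We give $\mathcal X$ the Riemannian metric in which a tangent vector $(\hat r,\hat g)$ at $(r,g)$ has squared norm
\begin{align}\label{metric}
|(\hat r,\hat g)|^2=\kappa\Big(\hat r^2+\min_{\xi\in\mathfrak s}\big(\tfrac14|\hat g-\mathcal L_\xi g|_g^2+T_r(\xi,\xi)\big)\Big).
\end{align}
The minimum in this formula is a deformation in the spirit of Cheeger~\cite{Ch}. Denoting the scalar curvature of $g$ by $S(g)$, define
\begin{align*}
W(r,g)=\tr_gT_r-S(g),\qquad(r,g)\in\mathcal X.
\end{align*}
The boundary data determine two points of $\mathcal X$,
\begin{align*}
x_0=\big(0,\vol(R^0)^{-2/m}R^0\big),\qquad x_1=\big(\sigma,\vol(R^\sigma)^{-2/m}R^\sigma\big),
\end{align*}
and two numbers,
\begin{align*}
D=\dist(x_0,x_1)\ge\sqrt\kappa\,\sigma,\qquad\Delta=\kappa\log\frac{\vol(R^\sigma)}{\vol(R^0)}.
\end{align*}
For $K\ge1$, we introduce the compact set
\begin{align*}
\Omega_K=\{x\in\mathcal X\,|\,\dist(x_0,x)+\dist(x,x_1)\le KD\}.
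\end{align*}
Thus $\Omega_1$ is the union of the shortest paths from $x_0$ to $x_1$.

\begin{theorem}\label{thm_main}
Suppose that
\begin{align}\label{vol_ineq}
|\Delta|<D
\end{align}
and that, for some $K>1$,
\begin{align}\label{large}
0<\max_{\Omega_1}W<K^2\min_{\Omega_K}W.
\end{align}
Then problem~\eqref{DP} has a solution in each of the following two cases.
\begin{enumerate}
\item[\rm(a)] There is $r_0\in[0,\sigma]$ such that $\partial_rT_r$ is negative-semidefinite for $r\le r_0$ and positive-semidefinite for $r\ge r_0$.
\item[\rm(b)] We have $|\tr_g\partial_rT_r|\le\epsilon W(r,g)$ on $\Omega_K$ and $|\partial_rT_r(\xi,\xi)|\le\epsilon T_r(\xi,\xi)$ for all $r\in[0,\sigma]$ and $\xi\in\mathfrak s$, where
\begin{align}\label{eps_bound}
0<\epsilon<\frac{\kappa\sigma}{5K^4D\delta},\qquad\delta=\min\big\{D,\,1+D-\sqrt\kappa\,\sigma\big\}.
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem_large}
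If $\inf_{\mathcal X}W>0$, then for every $R$ condition~\eqref{large} holds once $K$ is large. This is the case when $T_r+\frac12B$ is positive-definite for all $r$. Indeed, the formula for the scalar curvature of a homogeneous metric~\cite[Corollary~7.39]{Be} gives
\begin{align}\label{W_formula}
W(r,g)=\tr_g\big(T_r+\tfrac12B\big)+\frac14\sum_{i,j=1}^m\big|[e_i,e_j]_{\mathfrak p}\big|_g^2
\end{align}
for a $g$-orthonormal basis $(e_i)$ of $\mathfrak p$, and $\tr_gQ\ge m$ on $\mathcal M$. For such $T$, case~(a) involves no smallness assumption at all. For instance, it solves~\eqref{DP} for any two boundary metrics of equal volume, on any $\mathcal G/\mathcal H$ and for any $\sigma$.
\end{remark}

\begin{remark}
Theorem~\ref{thm_main} implies~\cite[Theorem~2.2]{Pu1}. In the setting of that result, Hypothesis~\ref{hyp} holds, $T_r$ is bounded, $R^0$ stays in a compact set, $R^\sigma-R^0=O(\sigma^2)$, and $\partial_rT_r=O(\sigma)$. The largeness assumption made there keeps $W(x_0)$ above a positive constant. Hence $\Delta=O(\sigma^2)$, $D=O(\sigma)$, and $W=W(x_0)+O(\sigma)$ on $\Omega_2$. For small $\sigma$, case~(b) applies with $K=2$ and $\epsilon=O(\sigma)$. Note that~\eqref{eps_bound} would allow $\epsilon$ of order $1/\sigma$ here.
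\end{remark}

Our second result shows when~\eqref{vol_ineq} is also necessary. Under Hypothesis~\ref{hyp}, the space $\mathcal M$ is totally geodesic in the symmetric space $\mathrm{SL}(m,\mathbb R)/\mathrm{SO}(m)$, and $\mathcal X$ is a Riemannian product. If $e^{2\lambda_1},\ldots,e^{2\lambda_m}$ are the eigenvalues of $R^\sigma$ with respect to $R^0$, then
\begin{align*}
D^2=\kappa\Big(\sigma^2+\sum_i\lambda_i^2-\frac1m\Big(\sum_i\lambda_i\Big)^2\Big),\qquad\Delta=\kappa\sum_i\lambda_i.
\end{align*}
So~\eqref{vol_ineq} is the same as~\eqref{criterion} in this situation. With $\sigma=0$, the same inequality decides the sign of the Einstein constant for toral orbits in~\cite[Section~3]{Bu}.

\begin{theorem}\label{thm_iff}
Assume Hypothesis~\ref{hyp}. Suppose $T_r+\frac12B$ is positive-definite and the function $r\mapsto\log\big(T_r+\frac12B\big)(X,X)$ is convex for every nonzero $X\in\mathfrak p$. If problem~\eqref{DP} has a solution, then~\eqref{criterion} holds. If, in addition, $\partial_rT_r$ vanishes for some $r\in[0,\sigma]$, then~\eqref{DP} has a solution if and only if~\eqref{criterion} holds.
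\end{theorem}

\begin{remark}
The constant $\frac12$ is optimal. On the sphere $\mathrm{SO}(m+1)/\mathrm{SO}(m)$, the last sum in~\eqref{W_formula} vanishes. If $T_r+\frac12B\le0$, then $W\le0$. Lemma~\ref{lem_reduction} and the third equation in~\eqref{system} below then force $|\Delta|\ge D$ for every solution, so the criterion is violated.
\end{remark}

Hypothesis~\ref{hyp} is exactly what the necessity statement needs.

\begin{proposition}\label{prop_nonnec}
Suppose Hypothesis~\ref{hyp} fails, and let $T_r$ be positive-definite and independent of $r$. Then there are boundary data with $|\Delta|>D$ for which~\eqref{DP} has a solution.
\end{proposition}

Finally, some restriction on $\partial_rT_r$ is unavoidable in Theorem~\ref{thm_main}, and the order of the bound~\eqref{eps_bound} is sharp for $D\le1$.

\begin{proposition}\label{prop_torus}
Let $\mathcal G$ be a two-dimensional torus and $\mathcal H$ the trivial group. Let $T_r=e^{\epsilon r}Q$ with $0<\epsilon\le1$. Suppose $R^0=Q$, $\vol(R^\sigma)=1$, and $D\le1$. Then~\eqref{DP} has a solution if $\epsilon<\sigma/(2560D^2)$, and it has none if $\epsilon\ge32\sigma/D^2$.
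\end{proposition}

\begin{remark}
We do not know whether the solution in Theorem~\ref{thm_iff} is unique. For general $T$, in particular when $W$ changes sign, we do not obtain a characterisation of the solvable boundary data.
\end{remark}

\section{The proofs}

\subsection{Preparatory material}

The minimum in~\eqref{metric} is attained at a unique $\xi$, which is linear in $\hat g$ and smooth in $(r,g)$. So~\eqref{metric} does define a smooth Riemannian metric.

The flow of $\xi\in\mathfrak p_0$ consists of right translations. It therefore acts on $\mathcal M$ by pull-back and fixes $Q$. In particular, $\tr_g\mathcal L_\xi g=0$, and the function $f(g)=\log\tr_gQ$ satisfies $df(\mathcal L_\xi g)=0$. It follows that $|df(\hat g)|\le|\hat g-\mathcal L_\xi g|_g$ for all $\xi$, so $f$ is Lipschitz on $\mathcal X$. Since $f$ is proper, closed bounded subsets of $\mathcal X$ are compact.

Put $\rho_0=\vol(R^0)^\kappa$ and $\rho_1=\vol(R^\sigma)^\kappa$, so that $\Delta=\log(\rho_1/\rho_0)$. For a path $x=(r,g):[0,t_1]\to\mathcal X$ and a positive function $\rho$ on $[0,t_1]$, consider the system
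\begin{align}\label{system}
\nabla_t(\rho^2x')=\tfrac12\grad W,\qquad\rho''+|x'|^2\rho=0,\qquad\rho^2|x'|^2-\rho'^2=W(x),
\end{align}
with the boundary conditions
\begin{align}\label{BC}
x(0)=x_0,\qquad x(t_1)=x_1,\qquad\rho(0)=\rho_0,\qquad\rho(t_1)=\rho_1.
\end{align}
Primes denote derivatives in $t$, and the number $t_1>0$ is free.

\begin{lemma}\label{lem_reduction}
If~\eqref{system}--\eqref{BC} has a $C^2$ solution with $r'>0$, then~\eqref{DP} has a solution. The converse holds whenever each $T_r$ is positive-definite on $\mathfrak p_0$.
\end{lemma}

\begin{proof}
Let $r:[0,t_1]\to[0,\sigma]$ be smooth with $r'>0$, and let $\hat T=r'^2dt\otimes dt+T_{r(t)}$ be the pull-back of $T$ to $[0,t_1]\times\mathcal G/\mathcal H$. An invariant metric $G$ on this manifold is determined by the metrics $\gamma_t$ it induces on the orbits and by their unit normal $\nu=h^{-1}(\partial_t-\xi)$. Here $h(t)>0$ and $\xi(t)\in\mathfrak p_0$ are arbitrary. Write
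\begin{align*}
\gamma_t=\rho^{\frac2{m-1}}g,\qquad h=\kappa^{-\frac12}\rho^{\frac{2-m}{m-1}}n,
\end{align*}
with $g(t)\in\mathcal M$ and $\rho(t),n(t)>0$.

Consider the functional $\mathcal S(G)=\int(\tr_G\hat T-S(G))\,d\vol_G$. Its gradient with respect to variations supported in the interior is
\begin{align*}
\Ric(G)-\hat T-\tfrac12\big(S(G)-\tr_G\hat T\big)G.
\end{align*}
This tensor field is invariant, and the dimension is at least~3. Hence $\Ric(G)=\hat T$ if and only if $\mathcal S$ is stationary under all such variations of $(n,\rho,g,\xi)$.

The shape operator of the orbits is $L=\frac1{2h}\gamma^{-1}(\gamma'-\mathcal L_\xi\gamma)$. We have
\begin{align*}
S(G)&=S(\gamma)-2h^{-1}(\tr L)'-(\tr L)^2-\tr L^2,\qquad\vol(\gamma)'=h\vol(\gamma)\tr L,\\
\tr_G\hat T&=h^{-2}\big(r'^2+T_r(\xi,\xi)\big)+\tr_\gamma T_r,\\
h^2\big(\tr L^2-(\tr L)^2\big)&=\tfrac14|g'-\mathcal L_\xi g|_g^2-\frac{\rho'^2}{\kappa\rho^2}.
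\end{align*}
After an integration by parts, $\sqrt\kappa\,\mathcal S$ becomes, up to boundary terms,
\begin{align}\label{action}
\int_0^{t_1}\Big[\frac{\kappa\rho^2\big(r'^2+\frac14|g'-\mathcal L_\xi g|_g^2+T_r(\xi,\xi)\big)-\rho'^2}n+nW(r,g)\Big]dt.
\end{align}

The minimiser $\xi$ in~\eqref{metric}, taken with $\hat g=g'$, is a critical point of the integrand as a function on $\mathfrak p_0$. It is the only one if $T_r$ is positive-definite on $\mathfrak p_0$. With this $\xi$ and with $n=1$, the Euler--Lagrange equations of~\eqref{action} for $x$, $\rho$ and $n$ are the three equations~\eqref{system}. A $C^2$ solution of these equations is smooth, so the first assertion follows.

For the converse, take a solution of~\eqref{DP} and reparametrise $[0,\sigma]$ so that $n=1$. Then~\eqref{action} is stationary in $(n,\rho,g,\xi)$. The integral is invariant under reparametrisations, with $n\,dt$ and $\xi\,dt$ transforming as 1-forms. Since $r'>0$, every variation of $r$ supported in the interior is induced by a reparametrisation. So~\eqref{action} is stationary in $r$ too.
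\end{proof}

We record some consequences of~\eqref{system}. Set
\begin{align*}
p=\rho^2r',\qquad q=-\rho\rho',\qquad E=\rho^2|x'|.
\end{align*}
The second and third equations give
\begin{align}\label{identities}
q'=W,\qquad(\rho^2)'=-2q,\qquad E^2=q^2+\rho^2W.
\end{align}
The $r$-component of the first equation reads
\begin{align}\label{r_eq}
2\kappa p'=\tr_g\partial_rT_r+\kappa\rho^2\partial_rT_r(\xi,\xi),
\end{align}
where $\xi$ is the minimiser in~\eqref{metric}. Finally, let $U=\log\rho$, define a parameter $s$ by $dt=\rho^2ds$, and denote $s$-derivatives by dots. Then~\eqref{system} is equivalent to
\begin{align}\label{system_s}
\nabla_s\dot x=\tfrac12e^{2U}\grad W,\qquad\ddot U=-e^{2U}W,\qquad|\dot x|^2-\dot U^2=e^{2U}W.
\end{align}
The first two of these equations preserve the third.

\subsection{Proof of Theorem~\ref{thm_main} (less the key lemma)}

We begin by removing the boundary of $\mathcal X$. For small $\beta>0$, let $\chi(r)=\beta\tanh(r/\beta)$ and set
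\begin{align*}
T_r&=T_0+\chi(r)\,(\partial_rT_r)|_{r=0},&&r<0,\\
T_r&=T_\sigma+\chi(r-\sigma)\,(\partial_rT_r)|_{r=\sigma},&&r>\sigma.
\end{align*}
The extended family is $C^1$ with Lipschitz derivative. It defines a complete $C^1$ metric~\eqref{metric} and a $C^1$ function $W$ on $\mathbb R\times\mathcal M$. If~(a) holds, the sign condition in~(a) now holds for all $r\in\mathbb R$.

The other assumptions survive as well. Let $\pi:\mathbb R\times\mathcal M\to\mathcal X$ replace $r$ by the nearest point of $[0,\sigma]$. It is $(1+O(\beta))$-Lipschitz, so the new value of $D$ tends to the old one as $\beta\to0$. For any $K\ge1$, the map $\pi$ sends the new set $\Omega_K$ into the old set $\Omega_{K+O(\beta)}$, and these compact sets shrink to the old $\Omega_K$. On the new sets, $W=W\circ\pi+O(\beta)$. Also, $0<\chi'\le1$. Hence, for small $\beta$, the strict inequalities~\eqref{vol_ineq} and~\eqref{large} remain true, and so does~(b) after a slight increase of $\epsilon$.

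We fix such a $\beta$. Until the end of Section~\ref{subsec_key}, the symbols $D$, $\delta$, $W$ and $\Omega_K$ refer to $\mathbb R\times\mathcal M$.

\begin{lemma}\label{lem_key}
Assume~\eqref{vol_ineq} and~\eqref{large}. Then~\eqref{system}--\eqref{BC} has a $C^2$ solution with $x$ contained in $\Omega_K$. The length $\ell$ of $x$ and the number $A=\int_0^{t_1}W(x)\,dt$ satisfy
\begin{align}\label{key_bounds}
\ell\le\min\{KD,\,D+2\log K\},\qquad A\le2K^2\min\{1,D\}\,\min E.
\end{align}
\end{lemma}

The proof is given in Section~\ref{subsec_key}. It now suffices to show that $p$ has no zeros on $[0,t_1]$ for this solution. Then $r'>0$, the path $x$ lies in $\mathcal X$, and Lemma~\ref{lem_reduction} finishes the proof.

\emph{Case} (a). Choose $t_*$ with $r(t_*)=r_0$. Since $\partial_rT_r$ is Lipschitz and vanishes at $r_0$, equation~\eqref{r_eq} gives $|p'|\le C|r-r_0|$ for some constant $C$. If $p(t_*)$ were~0, Gronwall's inequality would make $r$ constant, contrary to~\eqref{BC}. Thus $p(t_*)\ne0$. By~\eqref{r_eq} and~(a),
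\begin{align*}
\big((r-r_0)p\big)'=\rho^2r'^2+(r-r_0)p'\ge\rho^2r'^2.
\end{align*}
So $(r-r_0)p$ is nondecreasing and has a simple zero at $t_*$. It has no other zeros, and therefore $p$ has none.

\emph{Case} (b). We have $|x'|>0$ because $W>0$ on $\Omega_K$. Let $c=\sqrt\kappa\,r'/|x'|\in[-1,1]$. Then
\begin{align*}
\sqrt\kappa\,p=cE,\qquad\int_0^{t_1}c|x'|\,dt=\sqrt\kappa\,\sigma,\qquad\kappa T_r(\xi,\xi)\le(1-c^2)|x'|^2.
\end{align*}
The third equation in~\eqref{system} yields $|\rho'|\le\rho|x'|$, whence $\rho'^2\le|q||x'|$. Using~\eqref{r_eq} and~(b), we obtain
\begin{align*}
2\kappa|p'|\le\epsilon\big(W+(1-c^2)(W+\rho'^2)\big)\le2\epsilon\big(W+(1-c)|q||x'|\big).
\end{align*}
By~\eqref{identities}, we have $|q|\le E$, and the total variation of $q$ is $A$. Hence $|q|\le\min E+A$. Consequently,
\begin{align*}
\kappa\int_0^{t_1}|p'|\,dt\le\epsilon\big(A+(\min E+A)(\ell-\sqrt\kappa\,\sigma)\big).
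\end{align*}
Now $\min\{1,D\}\le\delta$ and $2\log K\le K$. So~\eqref{key_bounds} implies
\begin{align*}
A\le2K^2\delta\min E,\qquad\min E+A\le3K^2\min E,\qquad\ell-\sqrt\kappa\,\sigma\le K\delta.
\end{align*}
If $p$ had a zero, we would get $\kappa|p|\le5K^3\epsilon\delta\min E$ everywhere, and thus $\sqrt\kappa\,|c|\le5K^3\epsilon\delta$. Then
\begin{align*}
\kappa\sigma=\sqrt\kappa\int_0^{t_1}c|x'|\,dt\le5K^3\epsilon\delta\ell\le5K^4\epsilon D\delta,
\end{align*}
which contradicts~\eqref{eps_bound}. \qed

\subsection{Proof of Lemma~\ref{lem_key}}\label{subsec_key}

Put $w=\min_{\Omega_K}W>0$. Let $\mathcal Y$ be the set of $H^1$ paths $x:[0,1]\to\mathbb R\times\mathcal M$ from $x_0$ to $x_1$ whose length $\ell(x)$ is at most $KD$. All these paths lie in $\Omega_K$. For $x\in\mathcal Y$, define
\begin{align*}
J_x(\rho)=\int_0^1\big(\rho^2|x'|^2-\rho'^2\big)dt,\qquad\mathcal E(x)=\sup_\rho J_x(\rho),\qquad\mathcal P(x)=\int_0^1W(x)\,dt.
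\end{align*}
The supremum, which may be infinite, is over all $\rho\in H^1(0,1)$ with $\rho(0)=\rho_0$ and $\rho(1)=\rho_1$. We will minimise the product $\mathcal E\mathcal P$, as in the classical Maupertuis principle. Write
\begin{align*}
\Lambda(l)=2\rho_0\rho_1(\cosh l-\cosh\Delta).
\end{align*}
By~\eqref{vol_ineq}, this is positive for $l\ge D$.

\begin{lemma}\label{lem_length}
Every $x\in\mathcal Y$ satisfies $\mathcal E(x)\ge\Lambda(\ell(x))$. A suitably parametrised shortest path from $x_0$ to $x_1$ satisfies $\mathcal E(x)=\Lambda(D)$.
\end{lemma}

\begin{proof}
For $l\ge D$, define $\bar\rho>0$ and $\bar s$ on $[0,1]$ by
\begin{align*}
\bar\rho\,e^{\pm\bar s}=(1-t)\rho_0+t\rho_1e^{\pm l}.
\end{align*}
Then $(\bar\rho,\bar s)$ runs from $(\rho_0,0)$ to $(\rho_1,l)$. Multiplying the first derivatives of these two identities, and using the vanishing of their second derivatives, we find
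\begin{align*}
\bar\rho^2\bar s'^2-\bar\rho'^2=\Lambda(l),\qquad\bar\rho''+\bar s'^2\bar\rho=0.
\end{align*}
In particular, $\bar s'>0$.

Given $x\in\mathcal Y$, take $l=\ell(x)$ and $\vartheta(t)=\bar s^{-1}\big(\int_0^t|x'|\big)$. Then
\begin{align*}
J_x(\bar\rho\circ\vartheta)=\Lambda(l)\int_0^1\vartheta'^2dt\ge\Lambda(l).
\end{align*}
Next, take $l=D$ and parametrise a shortest path so that $|x'|=\bar s'$. Every admissible $\rho$ has the form $(1+f)\bar\rho$ with $f\in H_0^1(0,1)$. Integration by parts gives $J_x(\rho)=\Lambda(D)-\int_0^1\bar\rho^2f'^2dt$.
\end{proof}

\begin{lemma}\label{lem_min}
The product $\mathcal E\mathcal P$ attains its minimum on $\mathcal Y$. A minimiser $x$ satisfies
\begin{align}\label{min_bounds}
\mathcal E\mathcal P<K^2w\Lambda(D),\qquad\mathcal P<K^2w,\qquad\ell(x)<\min\{KD,\,D+2\log K\}.
\end{align}
\end{lemma}

\begin{proof}
Lemma~\ref{lem_length} and~\eqref{large} show that the infimum is less than $K^2w\Lambda(D)$. Since $\mathcal P\ge w$, the functional $\mathcal E$ is bounded along a minimising sequence. Testing with the affine function $\rho$, we see that the sequence is bounded in $H^1$. So a subsequence converges weakly in $H^1$ and uniformly. Under this convergence, $\mathcal P$ is continuous, while the length and each functional $x\mapsto J_x(\rho)$ are lower semicontinuous. Hence $\mathcal E$ is lower semicontinuous, and the limit is a minimiser.

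The bound on $\mathcal P$ follows from $\mathcal E\ge\Lambda(D)$. From $\mathcal P\ge w$ we get $\Lambda(\ell(x))<K^2\Lambda(D)$. As $K>1$ and $\cosh\Delta\ge1$, this implies $\cosh\ell(x)-1<K^2(\cosh D-1)$. In other words, $\sinh\frac{\ell(x)}2<K\sinh\frac D2$. The right-hand side exceeds neither $\sinh\frac{KD}2$ nor $\sinh\big(\frac D2+\log K\big)$.
\end{proof}

\begin{lemma}\label{lem_EL}
After a linear change of parameter, a minimiser gives a $C^2$ solution of~\eqref{system}--\eqref{BC} with $t_1=\sqrt{\mathcal E/\mathcal P}$.
\end{lemma}

\begin{proof}
Let $x$ be a minimiser and $a=|x'|^2\in L^1(0,1)$. Since $\mathcal E(x)$ is finite, the quadratic form $\mathfrak q(f)=\int_0^1(f'^2-af^2)\,dt$ is nonnegative on $H_0^1(0,1)$. We claim that it is coercive.

Suppose not. The term $\int af^2$ is weakly continuous, so $\mathfrak q(f)=0$ for some $f\ne0$. Replacing $f$ by $|f|$, we may assume $f\ge0$. Then $f''=-af\le0$, and hence $f'(0)>0>f'(1)$. For admissible $\rho$ and $C\in\mathbb R$,
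\begin{align*}
J_x(\rho+Cf)=J_x(\rho)+2C\big(\rho_0f'(0)-\rho_1f'(1)\big).
\end{align*}
This is unbounded above, which is a contradiction.

Thus $J_x$ has a unique maximiser $\rho$, and $\rho''+a\rho=0$. As $|\rho|$ is also a maximiser, $\rho$ is nonnegative. It is therefore concave and positive. Coercivity persists under $L^1$-small changes of $a$. So $\rho$ and the maximum value depend smoothly on $a\in L^1$, and the derivative of the maximum value in the direction $\hat a$ is $\int\rho^2\hat a\,dt$.

By~\eqref{min_bounds}, small smooth variations of $x$ with fixed endpoints stay in $\mathcal Y$. Differentiating $\mathcal E\mathcal P$ along them, we obtain the weak form of the equation
\begin{align*}
\nabla_t(\rho^2x')=\tfrac12t_1^2\grad W,\qquad t_1^2=\mathcal E/\mathcal P.
\end{align*}
In coordinates, this shows first that $x'$ is absolutely continuous and then that $x$ and $\rho$ are $C^2$. The equations for $x$ and $\rho$ imply that $\rho^2|x'|^2-\rho'^2-t_1^2W$ is constant. Its integral is $\mathcal E-t_1^2\mathcal P=0$, so it vanishes. It remains to stretch $[0,1]$ to $[0,t_1]$.
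\end{proof}

Only the second bound in~\eqref{key_bounds} is left. Note that $A=t_1\mathcal P=\sqrt{\mathcal E\mathcal P}$. Let $t_*$ be a maximum point of $\rho$. By~\eqref{identities}, the function $q$ is increasing. It is negative for $t<t_*$ and positive for $t>t_*$, and
\begin{align*}
(q^2+w\rho^2)'=2q(W-w).
\end{align*}
So $q^2+w\rho^2$ is smallest at $t_*$, and $E^2\ge q^2+w\rho^2\ge w\rho(t_*)^2$ everywhere. Moreover, $(\rho^2)''\le-2w$, which gives $\rho(t_*)^2\ge wt_1^2/4$. Together with~\eqref{min_bounds}, this yields
\begin{align*}
A=t_1\mathcal P\le K^2wt_1\le2K^2\min E.
\end{align*}
We also have $\rho(t_*)^2\ge\rho_0\rho_1$ and $\Lambda(D)\le4\rho_0\rho_1\sinh^2\frac D2$. Hence
\begin{align*}
A\le K\sqrt{w\Lambda(D)}\le2K\sinh\tfrac D2\,\min E.
\end{align*}
For $D\le1$, the right-hand side is at most $2K^2D\min E$. This proves Lemma~\ref{lem_key}. \qed

\subsection{Proof of Theorem~\ref{thm_iff}}

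By convexity, $\partial_rT_r(X,X)$ is nondecreasing in $r$ for every $X$. If $\partial_rT_r$ vanishes at $r_0$, then condition~(a) holds. The sufficiency of~\eqref{criterion} now follows from Theorem~\ref{thm_main} and Remark~\ref{rem_large}.

We turn to necessity. Under Hypothesis~\ref{hyp}, the space $\mathcal X$ is a convex subset of the Hadamard manifold $\mathbb R\times\mathcal M$.

\begin{lemma}\label{lem_convex}
The function $\varphi=\frac12\log W$ is geodesically convex on $\mathcal X$.
\end{lemma}

\begin{proof}
Along a geodesic $(r(\tau),g_\tau)$, the function $r$ is affine. There are a $g_0$-orthonormal basis $(e_i)$ and numbers $\mu_i$ such that $g_\tau(e_i,e_j)=e^{2\mu_i\tau}g_0(e_i,e_j)$. As in~\cite{WZ}, formula~\eqref{W_formula} becomes
\begin{align*}
W=\sum_ie^{-2\mu_i\tau}\big(T_{r(\tau)}+\tfrac12B\big)(e_i,e_i)+\frac14\sum_{i,j,l}e^{2(\mu_l-\mu_i-\mu_j)\tau}g_0\big([e_i,e_j]_{\mathfrak p},e_l\big)^2.
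\end{align*}
Each nonzero term is log-convex in $\tau$, and hence so is the sum.
\end{proof}

Since $B\le0$, each $T_r$ is positive-definite. By Lemma~\ref{lem_reduction}, a solution of~\eqref{DP} gives a solution of~\eqref{system_s} along which $x$ goes from $x_0$ to $x_1$ and $U$ changes by $\Delta$. So the next lemma completes the proof.

\begin{lemma}
Every solution of~\eqref{system_s} in $\mathcal X$ satisfies
\begin{align}\label{two_point}
|U(s_+)-U(s_-)|<\dist(x(s_-),x(s_+)),\qquad s_-<s_+.
\end{align}
\end{lemma}

\begin{proof}
We use the subscripts $\pm$ for values at $s_\pm$, and we put
\begin{align*}
\zeta=\dist(x_-,x_+),\qquad\eta(s_-,s_+)=\zeta-(U_+-U_-),\qquad V=e^{2U+2\varphi}.
\end{align*}
Since $|\dot x|>|\dot U|$, inequality~\eqref{two_point} holds whenever $s_+-s_-$ is small enough, uniformly on compact intervals. Suppose it fails somewhere. Choose a pair $(s_-^*,s_+^*)$ where it fails with $s_+^*-s_-^*$ minimal. Reversing $s$ if necessary, we have $\eta(s_-^*,s_+^*)=0$. At all other pairs with $s_-^*\le s_-<s_+\le s_+^*$, both $\eta$ and $\zeta$ are positive. In particular, $\eta$ is smooth there.

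Consider the Lipschitz system
\begin{align}\label{pairing}
\frac{ds_-}{d\tau}=-a,\qquad\frac{ds_+}{d\tau}=b,\qquad\text{where }a=e^{-\eta/2},\quad b=e^{\eta/2}.
\end{align}
Follow it backwards from $(s_-^*,s_+^*)$ until $s_-=s_+$. This takes a finite time because $\eta$ is bounded. Let $y(\tau)$ be the value of $\eta$ along the resulting curve. Then $y$ vanishes at both ends and is positive in between.

Write $\partial_\pm$ for the derivatives with respect to $s_\pm$. Between the ends, we have
\begin{align*}
\frac{d^2y}{d\tau^2}=Z+\frac12(b\,\partial_+\eta+a\,\partial_-\eta)\frac{dy}{d\tau},\qquad Z=b^2\partial_+^2\eta-2ab\,\partial_+\partial_-\eta+a^2\partial_-^2\eta.
\end{align*}
We claim that $Z\ge0$. Let $v_\pm$ be the unit tangent vectors at $x_\pm$ of the geodesic from $x_-$ to $x_+$. The distance function of a Hadamard manifold is jointly convex in its two arguments. Also, \eqref{system_s} says that $\nabla_s\dot x=V\grad\varphi$ and $\ddot U=-V$. Therefore,
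\begin{align*}
Z\ge b^2V_+\big(1+d\varphi(v_+)\big)-a^2V_-\big(1+d\varphi(v_-)\big).
\end{align*}
Lemma~\ref{lem_convex} gives $d\varphi(v_+)\ge(\varphi_+-\varphi_-)/\zeta\ge d\varphi(v_-)$. Setting $\omega=\zeta+\varphi_+-\varphi_-$, we conclude that
\begin{align*}
Z\ge\big(b^2V_+-a^2V_-\big)\frac\omega\zeta.
\end{align*}
The speeds in~\eqref{pairing} were chosen so that
\begin{align*}
\frac{b^2V_+}{a^2V_-}=\exp\big(2\eta+2(U_+-U_-)+2(\varphi_+-\varphi_-)\big)=e^{2\omega}.
\end{align*}
Thus $b^2V_+-a^2V_-$ has the sign of $\omega$, and $Z\ge0$.

It follows that $dy/d\tau$, multiplied by a positive integrating factor, is nondecreasing. So $y$ cannot decrease after its interior maximum. This is impossible, because $y$ returns to~0.
\end{proof}

\subsection{Proof of Propositions~\ref{prop_nonnec} and~\ref{prop_torus}}

\begin{proof}[Proof of Proposition~\ref{prop_nonnec}]
Here $\mathcal X$ is the Riemannian product of an interval and $(\mathcal M,k)$ for some metric $k$. We first find a $k$-geodesic that is not minimising.

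Let $k_0\ge k$ be the symmetric metric $\frac\kappa4|\hat g|_g^2$ on $\mathcal M$. The flows of the fields in $\mathfrak p_0$ act on $\mathcal M$ by $k_0$-isometries fixing $Q$. Since Hypothesis~\ref{hyp} fails, one of these actions is nontrivial. Call it $\psi_\theta$, and let $\xi$ be the corresponding field. There are a number $\theta_0$ and a unit speed $k_0$-geodesic $\gamma$ such that $\gamma(0)=Q$ and $\psi_{\theta_0}\gamma(1)\ne\gamma(1)$.

The $k_0$-distance from $Q$ is invariant under all the flows, so by~\eqref{metric} it is 1-Lipschitz for $k$. Hence the two rays of $\gamma$ issuing from $Q$ are $k$-minimising, and the smooth curve $\gamma$ is a unit speed $k$-geodesic. The path from $\gamma(-1)$ through $Q$ to $\psi_{\theta_0}\gamma(1)$ along $\gamma$ and $\psi_{\theta_0}\gamma$ has a corner. So its endpoints are at $k$-distance less than~2.

For $N>1$, let $\theta(\tau)$ be affine with $\theta(1)=\theta_0$ and $\theta(N)=0$. The path $\tau\mapsto\psi_{\theta(\tau)}\gamma(\tau)$, $\tau\in[1,N]$, joins $\psi_{\theta_0}\gamma(1)$ to $\gamma(N)$. Using the field $\frac{d\theta}{d\tau}\xi$ in~\eqref{metric}, we bound its $k$-length by
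\begin{align*}
\big((N-1)^2+\kappa\theta_0^2T_0(\xi,\xi)\big)^{1/2}=N-1+o(1),\qquad N\to\infty.
\end{align*}
For large $N$, the $k$-distance from $\gamma(-1)$ to $\gamma(N)$ is therefore less than $N+1$. Consequently, the length $l$ of the geodesic
\begin{align*}
\bar x(s)=\big(\sigma s,\gamma((N+1)s-1)\big),\qquad s\in[0,1],
\end{align*}
in $\mathcal X$ exceeds the distance between its endpoints.

Solve the first two equations in~\eqref{system_s} with $x(0)=\bar x(0)$, $\dot x(0)=\dot{\bar x}(0)$ and $U(0)=U_0$. For $U_0$ very negative, we can choose $\dot U(0)>0$ so that the third equation holds. As $U_0\to-\infty$, continuous dependence on the parameter $e^{2U_0}$ shows that the solution exists on $[0,1]$, that $x\to\bar x$, and that $U(1)-U(0)\to l$. Moreover, $r=\sigma s$, since $W$ does not depend on $r$. Define $R$ by the values of $x$ and $\rho=e^U$ at the endpoints. Lemma~\ref{lem_reduction} provides a solution of~\eqref{DP}, and $\Delta>D$ once $U_0$ is negative enough.
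\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_torus}]
Here $\kappa=\frac12$, $\mathfrak s=\{0\}$ and $\rho_0=\rho_1=1$. With the distance in $\mathcal M$ induced by~\eqref{metric}, we have
\begin{align*}
W(r,g)=2e^{\epsilon r}\cosh\big(2\dist(g,Q)\big)\ge2.
\end{align*}
The function $\varphi=\frac12\log W$ satisfies $|\grad\varphi|^2\le1+\epsilon^2/2<(5/4)^2$. Hence $\max_{\Omega_1}W\le2e^{5/2}<32$, and~\eqref{large} holds with $K=4$. Since $\Delta=0$ and $\delta=D$, the existence statement is case~(b) of Theorem~\ref{thm_main}.

Now suppose~\eqref{DP} has a solution, and take the solution of~\eqref{system}--\eqref{BC} given by Lemma~\ref{lem_reduction}. By~\eqref{identities}, the function $\rho^2$ is strictly concave. It has an interior maximum point $t_*$, and $q(0)<0=q(t_*)$. Equation~\eqref{r_eq} becomes $p'=\epsilon q'$. Since $p(0)>0$, we get $p>\epsilon(q-q(0))\ge0$. Therefore,
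\begin{align}\label{sigma_lower}
\sigma=\int_0^{t_1}\frac p{\rho^2}\,dt>\epsilon\int_{t_*}^{t_1}\frac q{\rho^2}\,dt=\epsilon\log\rho(t_*).
\end{align}

Let $u$ be the signed arc length along $x$, measured from $x(t_*)$, and put $z=q/E$. Then $z$ has the sign of $u$, and~\eqref{identities} gives
\begin{align*}
\frac{d\log\rho}{du}=-z,\qquad\frac{dz}{du}=(1-z^2)\Big(1-z\frac{d\varphi}{du}\Big).
\end{align*}
In particular, $dz/du>\frac14$ whenever $|z|\le\frac12$. So $|z|\ge\min\{|u|/4,1/2\}$. One of the two arcs into which $x(t_*)$ divides $x$ has length at least $D/2$. Integrating over this arc, we find $\log\rho(t_*)\ge D^2/32$. By~\eqref{sigma_lower}, it follows that $\epsilon<32\sigma/D^2$.
\end{proof}

\end{document}
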